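\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\toba{{\mathfrak B}}
\newcommand\ku{\mathbb C}
\newcommand\Z{{\mathbb Z}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Vc{{\mathcal V}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Ss{{\mathcal S}}
\newcommand\Ub{{\mathbf U}}
\newcommand\g{{\mathfrak g}}
\newcommand\tr{{\mathrm t}}
\newcommand\id{\operatorname{id}}
\newcommand\gr{\operatorname{gr}}
\newcommand\GK{\operatorname{GKdim}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\yd[1]{{}^{#1}_{#1}\mathcal{YD}}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{cor}[lema]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\def\pf{\begin{proof}}
\def\epf{\end{proof}}

\begin{document}

\title[Hopf algebras and semisimple quantum groups]
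{On Hopf algebras associated with semisimple quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-dimensional Yetter-Drinfeld modules over
$\Oc_q(G)$, $G$ semisimple and $q$ not a root of 1, whose Nichols
algebra has finite Gelfand-Kirillov dimension. We deduce the list of
all co-Frobenius Hopf algebras with coradical $\Oc_q(G)$. For $G$
simple, the only one is $\Oc_q(G)$ itself unless $G$ is $SL_{4m}$ or
$SL_{4m}/\{\pm 1\}$. We also describe the Hopf algebras of finite
Gelfand-Kirillov dimension with coradical $\Oc_q(G)$, $G$ simple, and
we determine the bicovariant differential calculi whose algebra of
invariant forms is finite-dimensional.
\end{abstract}
\maketitle

\section*{Introduction}

The Lifting Method \cite{AS} studies the Hopf algebras whose coradical
is a given cosemisimple Hopf algebra $A$. In finite Gelfand-Kirillov
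dimension, its first problem is to find the Nichols algebras over $A$
with finite $\GK$, and the second is to find their post-Nichols algebras
with finite $\GK$; see \cite{A,ASa}. The same problems in finite
dimension govern the co-Frobenius Hopf algebras, that is, those with a
non-zero integral \cite{AD}. When $\dim A=\infty$, most results concern
group algebras. Here we take for $A$ the quantized function algebra
$\Oc_q(G)$ of a connected semisimple group, with $q$ not a root of 1.
To our knowledge, already the first problem was open in this case.
Rosso \cite{R} and Ufer \cite{U} studied the braidings given by a single
$R$-matrix, which correspond to the modules $M(\lambda,0,z)$ below.
For the $N^2$-dimensional differential calculi, Woronowicz's algebra of
invariant forms, which is a Nichols algebra, has finite dimension for
$SL_q(N)$ \cite{Sch} and infinite dimension for $O_q(N)$ \cite{HSch}.
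Andruskiewitsch and Angiono \cite{AA2} treated the analogous problem
over finite-dimensional basic Hopf algebras.

We use the idea by which Andruskiewitsch and Fantino \cite{AF},
following \cite{AZ,G1}, classified the finite-dimensional pointed Hopf
algebras over $\mathbb A_5$. One looks for a braiding of diagonal type in
which a relation among the degrees forces an affine Cartan matrix. In
\cite[Lemma 1.3, Proposition 2.4]{AF} the relations are $ss^{-1}=e$ and
$t_1t_2t_3=e$. In our setting, the relation says that every weight of a
semisimple group is a rational combination of roots. The diagonal
braiding appears after adjoining two quantum Borel subalgebras, a device
taken from \cite{R,U,HS1,AA2}.

Section \ref{generalities} describes the finite-dimensional
Yetter-Drinfeld modules over $\Oc_q(G)$ and contains our version of the
obstruction of \cite{AF}, Lemmata \ref{isotropic} and \ref{plane}.
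In Section \ref{nichols} we decide which of these modules have a Nichols
algebra of finite $\GK$, for every semisimple $G$; see Theorem
\ref{main}. This also settles the finiteness of the algebra of invariant
forms for all finite-dimensional bicovariant calculi, see Corollary
\ref{calculi}. In Section \ref{hopf} we classify the co-Frobenius Hopf
algebras with coradical $\Oc_q(G)$; see Theorem \ref{cofrobenius}. If
$G$ has at most one factor of type $A_1$, we also determine $\gr H$ for
every Hopf algebra $H$ of finite $\GK$ with this coradical; see Theorem
\ref{finitegk}. Such an $H$ is affine and Noetherian, which answers for
this class a question recorded in \cite{A}. Section \ref{other}
transfers the results to free orthogonal and quantum permutation
algebras.

\section{Generalities}\label{generalities}

We work over $\ku$. The antipode is denoted by $\Ss$, the braiding of the
category $\yd{A}$ of Yetter-Drinfeld modules by $c$, and the Nichols
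algebra of $V$ by $\toba(V)$. We set $(k)_p=1+p+\dots+p^{k-1}$.

\subsection{Preliminaries}
We say that a Hopf algebra $H$ \emph{has coradical} $A$ if its coradical
is a Hopf subalgebra isomorphic to $A$. The graded Hopf algebra
associated with the coradical filtration is then $\gr H\simeq R\# A$.
Here the \emph{diagram} $R=\oplus_{n\ge0}R^n$ is a connected graded Hopf
algebra in $\yd{A}$ whose space of primitive elements is $R^1$; see
\cite{AS}. We have $\GK\gr H\le\GK H$ by \cite[Lemma 6.5]{KL}. By
\cite{AD}, $H$ is co-Frobenius if and only if $\dim R<\infty$.

\begin{lema}\label{primitive}
Let $B$ be a Hopf algebra in $\yd{A}$ and let $W\subset B$ be a
finite-dimensional subobject consisting of primitive elements. Then
$\dim\toba(W)\le\dim B$ and $\GK\toba(W)\le\GK B$.
\end{lema}

\pf Filter the subalgebra generated by $W$ by the powers of $\ku+W$. The
associated graded Hopf algebra is generated by its component $W$ of
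degree one, hence it projects onto $\toba(W)$. \epf

Let $\Lambda$ be a lattice with a fixed basis $\Sigma_0$ and let
$\chi:\Lambda\times\Lambda\to\ku^\times$ be a bicharacter. Put
$\widetilde\chi(\beta,\gamma)=\chi(\beta,\gamma)\chi(\gamma,\beta)$. Let
$D$ be the braided vector space of diagonal type with matrix
$(\chi(\beta,\gamma))_{\beta,\gamma\in\Sigma_0}$. Let
$\Phi_+\subset\Z_{\ge0}\Sigma_0$ be the set of degrees of the PBW
generators of $\toba(D)$. The \emph{root system}
$\Phi=\Phi_+\cup-\Phi_+$ depends only on the function
$\gamma\mapsto\chi(\gamma,\gamma)$.

\begin{theorem}\label{agi} (\cite{AGI}). $\GK\toba(D)<\infty$ if and
only if $\Phi$ is finite. \qed
\end{theorem}

\begin{theorem}\label{roots} (\cite{H}, \cite[Ch. 15]{HS2}; for (d),
\cite[Th. 2.4]{CH}). Assume that $\Phi$ is finite.
\begin{itemize}
\item[(a)] No two distinct positive roots are proportional. The
$\Lambda$-graded Hilbert series of $\toba(D)$ is
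$\prod_{\beta\in\Phi_+}\sum_{0\le k<h_\beta}x^{k\beta}$, where $h_\beta$
is the order of $\chi(\beta,\beta)$ if this is a root of 1 other than
$1$, and $h_\beta=\infty$ otherwise.
\end{itemize}
There is a family of $\Z$-bases $\Sigma\subset\Phi$ of $\Lambda$, called
\emph{bases of} $\Phi$, which includes $\Sigma_0$ and has the following
properties.
\begin{itemize}
\item[(b)] The root system of the matrix
$(\chi(\beta,\gamma))_{\beta,\gamma\in\Sigma}$ is $\Phi$, under the
identification $\Z^\Sigma=\Lambda$.
\item[(c)] For $\beta\ne\gamma$ in $\Sigma$, the number
$m_{\beta\gamma}=\max\{k:\gamma+k\beta\in\Phi\}$ is the least $k\ge0$
such that
$$(k+1)_{\chi(\beta,\beta)}
\big(1-\chi(\beta,\beta)^k\,\widetilde\chi(\beta,\gamma)\big)=0.$$
If $s_\beta\in GL(\Lambda)$ is given by $\beta\mapsto-\beta$ and
$\gamma\mapsto\gamma+m_{\beta\gamma}\beta$, then $s_\beta(\Sigma)$ is a
base of $\Phi$.
\item[(d)] Every root belongs to a base of $\Phi$. Every plane spanned
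by two roots is spanned by two elements of a base of $\Phi$. \qed
\end{itemize}
\end{theorem}

\subsection{Yetter-Drinfeld modules over $\Oc_q(G)$}
Let $G$ be a connected semisimple complex algebraic group with Lie
algebra $\g$ and simple roots $\alpha_i$. Let $Q\subset X\subset P$ be
the root lattice, the character lattice of a maximal torus and the weight
lattice. We write $Q_+=\sum_i\Z_{\ge0}\alpha_i$, $P_+$ for the set of
dominant weights, $\varpi_i$ for the fundamental weights and $w_0$ for the
longest element of the Weyl group. The invariant form is normalized by
$(\alpha,\alpha)=2$ for the short roots of each simple ideal. We fix
$q\in\ku^\times$, not a root of 1, and a logarithm of $q$, which defines
its rational powers. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

Let $U=U_q(\g)$ be as in \cite{Ja}, so that
$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$ and
$\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i$. All $U$-modules will be
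direct sums of the simple modules $L(\lambda)$ of type 1,
$\lambda\in P_+$. The set of weights of $L(\lambda)$ is $\Pi(\lambda)$.
The $R$-matrix gives two braidings $c^+$ and $c^-$, with
$c^-_{Y,Y'}=(c^+_{Y',Y})^{-1}$. If $y$, $y'$ have weights $\eta$,
$\eta'$, then
\begin{equation}\label{rmatrix}
c^\pm(y\otimes y')\in q^{\pm(\eta,\eta')}\,y'\otimes y+
\sum_{0\ne\beta\in Q_+}U^\pm_{\pm\beta}\,y'\otimes U^\mp_{\mp\beta}\,y.
\end{equation}
The term with $\beta=\alpha_i$ is a non-zero multiple of
$E_iy'\otimes F_iy$ for $c^+$, and of $F_iy'\otimes E_iy$ for $c^-$; see
\cite[Ch. 7]{Ja}.

From now on $A=\Oc_q(G)$. We identify the left $A$-comodules with the
$U$-modules having weights in $X$. The Hopf algebra $A$ is cosemisimple,
affine and Noetherian, and $\GK A=\dim G$. Let $T=\Hom(X,\ku^\times)$ and
let $Z=\Hom(X/Q,\ku^\times)\subset T$ be the center of $G$. Any $t\in T$
acts on every comodule, by $t(\eta)$ in weight $\eta$. It thus defines a
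character of $A$ and a one-dimensional $A$-module $\ku_t$. For $a\in P$,
let $q^a\in T$ be given by $\eta\mapsto q^{(a,\eta)}$. Since $Z$ is finite
and $q$ is not a root of 1,
\begin{equation}\label{torsion}
zq^a=z'q^{a'},\quad z,z'\in Z,\ a,a'\in P
\quad\Longrightarrow\quad z=z',\ a=a'.
\end{equation}
We shall use two known facts.
\begin{itemize}
\item[(F1)] The finite-dimensional simple $A$-modules are the $\ku_t$,
$t\in T$; see \cite{HLT} and \cite[Ch. 9]{Jo}.
\item[(F2)] Let $\lambda=\sum_ia_i\varpi_i$ and $\mu=\sum_ib_i\varpi_i$
be dominant. Let $m_{\lambda,\mu}\in L(\lambda)\otimes L(\mu)^*$ be the
tensor product of a highest and a lowest weight vector. Then
$L(\lambda)\otimes L(\mu)^*$ is presented by the generator
$m_{\lambda,\mu}$, of weight $\lambda-\mu$, and the relations
$F_i^{a_i+1}m_{\lambda,\mu}=E_i^{b_i+1}m_{\lambda,\mu}=0$; see
\cite[Prop. 23.3.6]{Lu}, whose proof applies when $q$ is not a root of 1.
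\end{itemize}

A Yetter-Drinfeld structure on a comodule $V$ is the same as a natural
family of $U$-linear isomorphisms $e_Y:Y\otimes V\to V\otimes Y$,
multiplicative in the comodule $Y$; namely,
$e_Y(y\otimes v)=y_{(-1)}\cdot v\otimes y_{(0)}$. We call $v\ne0$ an
\emph{eigenvector} of character $t$ if $\ku v\simeq\ku_t$, that is, if
$e_Y(y\otimes v)=v\otimes ty$ for all $Y$ and $y$. Since $e_Y$ preserves
weights, the non-zero weight components of $v$ are then eigenvectors of
character $t$.

Let $\lambda,\mu\in P_+$ with $\lambda-\mu\in X$, and let $z\in Z$. We
define $M(\lambda,\mu,z)\in\yd{A}$ as the comodule
$L(\lambda)\otimes L(\mu)^*$ with
$$e_Y=(\id\otimes c^-_{Y,L(\mu)^*})(c^+_{Y,L(\lambda)}\otimes\id)
(z\otimes\id\otimes\id).$$
By \eqref{rmatrix}, $m_{\lambda,\mu}$ is an eigenvector of character
$zq^{\lambda+\mu}$, and the composition factors of the $A$-module
$M(\lambda,\mu,z)$ have characters
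\begin{equation}\label{factors}
zq^{a+b},\qquad a\in\Pi(\lambda),\ b\in\Pi(\mu).
\end{equation}
Apart from the factor $z$, this construction is the canonical braided
tensor functor from $\mathcal C\boxtimes\mathcal C^{\rm rev}$ to the
center of $\mathcal C$, where $\mathcal C$ is the category of
$U$-modules \cite[\S 8.6]{EGNO}. In particular,
\begin{equation}\label{tensor}
M(\lambda,\mu,z)\otimes M(\lambda',\mu',z')\simeq
\bigoplus M(\lambda'',\mu'',zz'),
\end{equation}
where $L(\lambda'')$ and $L(\mu'')$ run over the simple summands of
$L(\lambda)\otimes L(\lambda')$ and of $L(\mu)\otimes L(\mu')$.

\begin{lema}\label{ext}
If $t\in T$ is not of the form $q^{-\gamma}$ with $\gamma\in Q_+$, then
$\Ext^1_A(\ku_t,\ku_1)=0$.
\end{lema}

\pf An extension is given by $\xi\in A^*$ with
$\xi(hk)=\xi(h)t(k)+\varepsilon(h)\xi(k)$, and it splits if $\xi$ is a
multiple of $t-\varepsilon$. The functional $\xi$ acts naturally on all
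comodules, and it acts on a tensor product as $\xi\otimes t+1\otimes\xi$.
The same holds for its component $\xi^\gamma$ that adds $\gamma$ to the
weights. For $y\in Y$ and $y'\in Y'$ of weights $\eta$ and $\eta'$,
naturality gives
$$c^+(\xi^\gamma y\otimes ty'+y\otimes\xi^\gamma y')
=(\xi^\gamma\otimes t+1\otimes\xi^\gamma)\,c^+(y\otimes y').$$
Suppose that $\gamma\ne0$ and $\xi^\gamma\ne0$. We compare components
using \eqref{rmatrix}. If $-\gamma\notin Q_+$, the component in
$Y'_{\eta'}\otimes Y_{\eta+\gamma}$ gives
$(q^{(\gamma,\eta')}t(\eta')-1)\,y'\otimes\xi^\gamma y=0$, so
$t=q^{-\gamma}$. If $\gamma\notin Q_+$, the component in
$Y'_{\eta'+\gamma}\otimes Y_\eta$ gives in the same way $t=q^\gamma$.
Since $q^\gamma\ne q^{-\gamma}$, exactly one of $\pm\gamma$ lies in
$Q_+$, and then $t$ has the excluded form.

Thus $\xi=\xi^0$. The component in $Y'_{\eta'}\otimes Y_\eta$ now gives
$(t-1)y'\otimes\xi y=\xi y'\otimes(t-1)y$. As $t\ne1$, $\xi$ is a
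multiple of $t-\varepsilon$. \epf

The next Proposition is essentially known; compare \cite{BS}, and
\cite{T,Al} for $SL_2$. We include a proof that covers all $G$ and $q$ as
above.

\begin{prop}\label{simples}
The $M(\lambda,\mu,z)$ are simple and pairwise non-isomorphic, and the
eigenvectors of $M(\lambda,\mu,z)$ are the non-zero multiples of
$m_{\lambda,\mu}$. Every finite-dimensional object of $\yd{A}$ is a
direct sum of modules $M(\lambda,\mu,z)$.
\end{prop}

\pf (i) Let $m\in M(\lambda,\mu,z)$ be an eigenvector and a weight
vector. Write $m=\sum m^{\gamma,\gamma'}$ with
$m^{\gamma,\gamma'}\in L(\lambda)_{\lambda-\gamma}\otimes
L(\mu)^*_{-\mu+\gamma'}$; the difference $\gamma-\gamma'$ is constant.
Take a non-zero component with $\gamma$, and hence $\gamma'$, maximal.
By \eqref{rmatrix}, for a weight vector $y$, the component of
$e_Y(y\otimes m)$ of index $(\gamma-\alpha_i,\gamma')$ is a non-zero
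multiple of $(E_i\otimes1)m^{\gamma,\gamma'}\otimes F_iy$. It vanishes
because $e_Y(y\otimes m)\in m\otimes Y$. So
$(E_i\otimes1)m^{\gamma,\gamma'}=0$, and likewise
$(1\otimes F_i)m^{\gamma,\gamma'}=0$, for all $i$. Therefore
$\gamma=\gamma'=0$ and $m\in\ku m_{\lambda,\mu}$.

Every non-zero subobject contains an eigenvector by (F1), so
$M(\lambda,\mu,z)$ is simple by (F2). The weight and the character of
$m_{\lambda,\mu}$ determine $(\lambda,\mu,z)$, by \eqref{torsion}.

(ii) Let $V\in\yd{A}$ be finite-dimensional and let $m\in V$ be an
eigenvector of character $t$ and weight $\nu$. We claim that $Um$ is a
subobject isomorphic to some $M(\lambda,\mu,z)$. Let $a_i$, $b_i$ be
maximal with $F_i^{a_i}m\ne0\ne E_i^{b_i}m$, and put
$\lambda=\sum a_i\varpi_i$, $\mu=\sum b_i\varpi_i$. Then
$\nu=\lambda-\mu$, by the representation theory of
$U_{q_i}(\mathfrak{sl}_2)$.

Fix $i$ and write $b=b_i$. Choose a comodule $Y$ and a vector $y_1\in Y$
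of weight $\eta$ such that $y_0=E_iy_1\ne0$ and $E_iy_0=0$. Applying
$E_i^b$ to $e_Y(y_0\otimes m)=m\otimes ty_0$, we get
$$e_Y(y_0\otimes E_i^bm)=t(\eta+\alpha_i)\,q^{-b(\alpha_i,\eta+\alpha_i)}
\,E_i^bm\otimes y_0.$$
On the other hand,
\begin{align*}
E_i^{b+1}(y_1\otimes m)&=(b+1)_{q_i^2}\,q^{b(\alpha_i,\eta)}\,
y_0\otimes E_i^bm,\\
E_i^{b+1}(m\otimes y_1)&=(b+1)_{q_i^2}\,q^{(\alpha_i,\nu)}\,
E_i^bm\otimes y_0.
\end{align*}
As $e_Y(y_1\otimes m)=t(\eta)\,m\otimes y_1$, it follows that
$t(\alpha_i)=q_i^{2b}q^{(\alpha_i,\nu)}=q^{(\alpha_i,\lambda+\mu)}$.
Hence $t=zq^{\lambda+\mu}$ with $z\in Z$.

By (F2) there is a $U$-linear map $f:M(\lambda,\mu,z)\to V$ with
$f(m_{\lambda,\mu})=m$. The $U$-linear maps $e_Y(\id\otimes f)$ and
$(f\otimes\id)e_Y$ agree on $Y\otimes m_{\lambda,\mu}$, which generates
$Y\otimes M(\lambda,\mu,z)$. So $f$ is a morphism in $\yd{A}$, and the
claim follows from (i). By (F1), every finite-dimensional simple object is
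some $M(\lambda,\mu,z)$.

(iii) By duality and \eqref{tensor}, it remains to split every exact
sequence $0\to\ku\to V\to M(\lambda,\mu,z)\to0$ in $\yd{A}$. Assume first
that $(\lambda,\mu,z)\ne(0,0,1)$. By \eqref{torsion},
$t=zq^{\lambda+\mu}$ satisfies the hypothesis of Lemma \ref{ext}. Hence
the preimage of $\ku m_{\lambda,\mu}$ contains an eigenvector of
character $t\ne1$. By (ii), a weight component of it generates a simple
subobject different from $\ku$, which is the required complement.

If $(\lambda,\mu,z)=(0,0,1)$, then $V$ is a trivial comodule, and its
action is given by a functional $\xi$ as in the proof of Lemma \ref{ext},
with $t=1$. Since $e_Y$ is $U$-linear, $\xi$ acts on a simple comodule
$Y$ by a scalar $x$, hence on $Y^{\otimes k}$ by $kx$. As $G$ is
semisimple, some $Y^{\otimes k}$, $k>0$, contains the trivial comodule.
Thus $x=0$ and $\xi=0$. \epf

\subsection{Isotropic roots}\label{degenerate}
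Consider the lattice
$$\Lambda=Q\oplus Q\oplus\Z\theta_1\oplus\dots\oplus\Z\theta_r.$$
Its basis $\Sigma_0$ consists of the simple roots $\alpha_i$ of the first
copy of $Q$, the simple roots $\alpha'_i$ of the second, and the
$\theta_s$. Let $\pi:\Lambda\to P\oplus P$ be a homomorphism extending
the inclusion of $Q\oplus Q$. We define a symmetric form on $\Lambda$ by
$$\langle\beta,\beta'\rangle=(a,a')-(b,b'),\qquad\text{where }
\pi(\beta)=(a,b),\ \pi(\beta')=(a',b').$$
Let $\omega$ be a bicharacter of $\Lambda/(Q\oplus Q)$ whose values are
roots of 1, and set
\begin{equation}\label{chi}
\chi(\beta,\gamma)=\omega(\beta,\gamma)\,q^{\langle\beta,\gamma\rangle}.
\end{equation}
The \emph{degree} of an element of $\Lambda\otimes\mathbb R$ is the sum
of its coefficients at the $\theta_s$. A root of degree $0$ lies in one
of the two copies of $Q$, because its coefficients all have the same sign
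and $\widetilde\chi(\alpha_i,\alpha'_j)=1$. In the next two Lemmata we
assume that the root system $\Phi$ of $\chi$ is finite.

\begin{lema}\label{isotropic}
Every root $\beta$ of non-zero degree is isotropic, that is,
$\langle\beta,\beta\rangle=0$.
\end{lema}

\pf Let $\beta$ be a non-isotropic root and $\Sigma$ a base containing
it. Since $\chi(\beta,\beta)$ is not a root of 1, Theorem \ref{roots} (c)
gives $\widetilde\chi(\beta,\gamma)=\chi(\beta,\beta)^{-m_{\beta\gamma}}$
for $\gamma\in\Sigma-\{\beta\}$. Comparing the exponents of $q$, we
obtain for all $\gamma\in\Lambda$
$$s_\beta(\gamma)=\gamma-n(\gamma)\beta,\qquad
\widetilde\chi(\beta,\gamma)=\chi(\beta,\beta)^{n(\gamma)},\qquad
n(\gamma):=\frac{2\langle\beta,\gamma\rangle}{\langle\beta,\beta\rangle}
\in\Z.$$
Hence $\chi(s_\beta\gamma,s_\beta\gamma)=\chi(\gamma,\gamma)$. By Theorem
\ref{roots} (b) for $\Sigma$ and $s_\beta(\Sigma)$, we get
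$s_\beta(\Phi)=\Phi$.

So the reflections in the non-isotropic roots generate a finite group.
Let $[\ ,\ ]$ be a positive definite form on $\Lambda\otimes\mathbb R$
invariant under this group. Each $s_\beta$ is then the orthogonal
reflection in $\beta$, so that
\begin{equation}\label{twoforms}
\frac{\langle\beta,\gamma\rangle}{\langle\beta,\beta\rangle}
=\frac{[\beta,\gamma]}{[\beta,\beta]}
\end{equation}
for every non-isotropic root $\beta$ and every
$\gamma\in\Lambda\otimes\mathbb R$.

Let $\beta$ be a root with $\langle\beta,\beta\rangle>0$, and let
$\pi(\beta)=(a,b)$. Since $\langle\alpha'_i,\alpha'_i\rangle<0$,
\eqref{twoforms} shows that $\langle\beta,\alpha'_i\rangle$ has both the
sign of $[\beta,\alpha'_i]$ and the opposite sign. So it vanishes for all
$i$, and $b=0$. As $\g$ is semisimple, there is
$\beta_0\in\sum_i\mathbb R\alpha_i$ with $\pi(\beta-\beta_0)=0$. By
\eqref{twoforms}, $\beta-\beta_0$ is $[\ ,\ ]$-orthogonal to $\beta$ and
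to every $\alpha_i$, hence to itself. Thus $\beta=\beta_0$ has degree
$0$. The case $\langle\beta,\beta\rangle<0$ is symmetric. \epf

The vector $\beta-\beta_0$ plays the role of the null root of the affine
Cartan matrices in \cite{AF}.

\begin{lema}\label{plane}
Let $\beta\ne\gamma$ be roots of positive degree. If the plane they span
contains no root of degree $0$, then $\langle\beta,\gamma\rangle=0$.
\end{lema}

\pf By Lemma \ref{isotropic}, all roots in the plane are isotropic.
Suppose that $\langle\beta,\gamma\rangle\ne0$. Then the only isotropic
lines in the plane are $\mathbb R\beta$ and $\mathbb R\gamma$, so its only
roots are $\pm\beta$ and $\pm\gamma$. By Theorem \ref{roots} (d), some
base contains one of $\pm\beta$ and one of $\pm\gamma$. Their sum is not
a root, so $\widetilde\chi(\beta,\gamma)=1$ by Theorem \ref{roots} (c).
This contradicts \eqref{chi}. \epf

\section{On Nichols algebras over $\Oc_q(G)$}\label{nichols}

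We call $\lambda\in P_+$ \emph{natural of degree} $n\ge2$ if it is the
weight $\varpi_1$ or $\varpi_{n-1}$ of a simple ideal of $\g$ isomorphic
to $\mathfrak{sl}_n$. For $\sigma=\pm1$, let $\toba_\sigma(V)$ be the
Nichols algebra of the braided vector space $(V,\sigma c)$. Thus
$\toba_1(V)=\toba(V)$; the sign $-1$ is needed for differential calculi.
By Proposition \ref{simples}, the following Theorem covers all
finite-dimensional objects of $\yd{A}$.

\begin{theorem}\label{main}
Let $V=M_1\oplus\dots\oplus M_r$, where $M_s=M(\lambda_s,\mu_s,z_s)$.
Then $\GK\toba_\sigma(V)<\infty$ if and only if the following conditions
hold.
\begin{itemize}
\item[(a)] For each $s$, either $\lambda_s=\mu_s=0$, or $\lambda_s$ and
$\mu_s$ are natural of the same degree $n_s$ and
$z_s(\lambda_s-\mu_s)=-\sigma$.
\item[(b)] $(\lambda_s,\lambda_t)=(\mu_s,\mu_t)=0$ for all $s\ne t$.
\item[(c)] $z_s(\lambda_t-\mu_t)\,z_t(\lambda_s-\mu_s)=1$ for all
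$s\ne t$.
\end{itemize}
In this case $c^2=\id$ on $M_s\otimes M_t$ for $s\ne t$, and
$\toba_\sigma(V)\simeq\bigotimes_s\toba_\sigma(M_s)$ is a quadratic
algebra. If $\lambda_s\ne0$, then
$\dim\toba^k_\sigma(M_s)=\binom{n_s^2}{k}$. If $\lambda_s=0$, then
$\toba_\sigma(M_s)$ is $\ku[x]$ for $\sigma=1$ and $\ku[x]/(x^2)$ for
$\sigma=-1$.
\end{theorem}

Condition (b) says that the non-zero $\lambda_s$ belong to pairwise
different simple ideals of $\g$, and likewise the non-zero $\mu_s$.

We first attach a diagonal braiding to $V$. In the setting of subsection
\ref{degenerate}, take
$$\pi(\theta_s)=(w_0\lambda_s,w_0\mu_s),\qquad
\omega(\theta_s,\theta_t)=\sigma z_t(\lambda_s-\mu_s).$$
Let $D$ be the braided vector space defined by \eqref{chi}, and let
$D_0\subset D$ correspond to the $\alpha_i$ and the $\alpha'_i$. For
$a\in\Pi(\lambda_s)$ and $b\in\Pi(\mu_s)$, let $\theta_s(a,b)$ be the
element of $\theta_s+(Q\oplus Q)$ whose image under $\pi$ is $(a,b)$.

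Let $\Vc=\oplus_s\Vc_s$, where $\Vc_s=L(\lambda_s)\otimes L(\mu_s)^*$. We
give $L(\lambda_s)_a\otimes L(\mu_s)^*_{-b}$ the $\Lambda$-degree
$\theta_s(a,b)$. We define the braiding on $\Vc_s\otimes\Vc_t$ as
$\omega(\theta_s,\theta_t)\,c^+\otimes c^-$, with $c^+$ acting on the
factors $L(\lambda)$ and $c^-$ on the factors $L(\mu)^*$. The functor
used for \eqref{tensor} is braided, and the factor $z_t$ multiplies the
braiding of $M_s\otimes M_t$ by $z_t(\lambda_s-\mu_s)$. Therefore $\Vc$
and $(V,\sigma c)$ give isomorphic representations of all braid groups.
In particular, $\toba(\Vc)$ and $\toba_\sigma(V)$ have the same Hilbert
series, and one is quadratic if and only if the other is.

The next Lemma is an instance of the construction in \cite{R,U,HS1,AA2}.

\begin{lema}\label{reduction}
$\toba(D)\simeq\toba(\Vc)\otimes\toba(D_0)$ as $\Lambda$-graded vector
spaces.
\end{lema}

\pf Let $U^{\ge0}$ and $U^{\le0}$ be the Borel subalgebras of $U$,
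enlarged by group-likes $K_a$, $a\in P$. They are the bosonizations over
$\ku P$ of the Nichols algebras generated by the $E_i$ and by the
$F_iK_i$, with matrices $(q^{\pm(\alpha_i,\alpha_j)})$; see \cite{Lu,R}.
Thus, with $\Gamma=P\times P\times\Z^r$,
$$\Ub:=U^{\ge0}\otimes U^{\le0}\otimes\ku\Z^r\simeq\toba(D_0)\#\ku\Gamma.$$
The $R$-matrix makes every $U$-module a Yetter-Drinfeld module over
$U^{\ge0}$ with braiding $c^+$, and over $U^{\le0}$ with braiding $c^-$.
In both cases the action is obtained by restriction. We realize $\omega$
by one-dimensional Yetter-Drinfeld modules over $\Z^r$. In this way $\Vc$
becomes a $\Lambda$-graded object of $\yd{\Ub}$ with the given braiding.

A subobject of $\Vc_s$ is stable under $E_i\otimes1$ and $1\otimes F_i$
because of the action, and under $F_i\otimes1$ and $1\otimes E_i$ because
of the coaction. So $\Vc_s$ is simple. Let $x_s\in\Vc_s$ be the tensor
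product of a lowest and a highest weight vector. It has $\Lambda$-degree
$\theta_s$, it generates $\Vc_s$ as a $\Ub$-module, and it spans a
subcomodule with group-like
$K_{w_0\lambda_s}\otimes K_{w_0\mu_s}\otimes\theta_s$.

Hence $\toba(\Vc)\#\Ub=B\#\ku\Gamma$, where $B$ is a connected
$\Lambda$-graded Hopf algebra generated by the primitive subspace
$D_0\oplus\bigoplus_s\ku x_s\simeq D$. The canonical surjection
$B\#\ku\Gamma\to\toba(D)\#\ku\Gamma$ is the identity on the part $\Ub$ of
degree $0$. So it is the bosonization over $\Ub$ of a morphism $f$ of
Hopf algebras in $\yd{\Ub}$ with source $\toba(\Vc)$. Now $f(x_s)\ne0$,
the $\Vc_s$ are simple, and they occupy different $\Lambda$-degrees. Thus
$f$ is injective on the space $\Vc$ of primitive elements, hence
injective. \epf

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\GK\toba_\sigma(V)<\infty$. Since $\toba(D_0)$ has
polynomial growth, so does $\toba(D)$, by Lemma \ref{reduction}. By
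Theorem \ref{agi}, $\Phi$ is finite. By Lemma \ref{reduction} and Theorem
\ref{roots} (a), the Hilbert series of $\toba(\Vc)$ is
\begin{equation}\label{hilbert}
\prod_{\beta\in\Phi,\ \deg\beta>0}\ \ \sum_{0\le k<h_\beta}x^{k\beta}.
\end{equation}
In particular, the roots of degree $1$ are the $\theta_s(a,b)$.

Conditions (a), (b) and (c) hold trivially when only one-dimensional
summands are involved. So we fix $s$ with $(\lambda_s,\mu_s)\ne(0,0)$ and
write $\lambda=\lambda_s$, $\mu=\mu_s$.

(i) \emph{The weights $\lambda$ and $\mu$ are natural of the same
degree.} By Lemma \ref{isotropic}, $(a,a)=(b,b)$ for all
$a\in\Pi(\lambda)$ and $b\in\Pi(\mu)$. Hence $\lambda$ and $\mu$ are both
non-zero. Moreover, every weight of $L(\lambda)$ has the length of
$\lambda$, so it is conjugate to $\lambda$ and has multiplicity one.

Let $a\ne a'$ in $\Pi(\lambda)$ and $b\ne b'$ in $\Pi(\mu)$. In the plane
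spanned by $\theta_s(a,b)$ and $\theta_s(a',b')$, the vectors of degree
$0$ are the multiples of $(a-a',b-b')\in Q\oplus Q$. None of them is a
root, so $(a,a')=(b,b')$ by Lemma \ref{plane}. Thus $(a,a')$ has the same
value for all $a\ne a'$, and this value is not $(\lambda,\lambda)$.

If $n=\dim L(\lambda)$, it follows that the Gram matrix of $\Pi(\lambda)$
has rank at least $n-1$. Consider the representation of $\g$ with highest
weight $\lambda$, in a basis of weight vectors. Its image is an
irreducible subalgebra of $\mathfrak{sl}_n$ containing the diagonal
Cartan subalgebra, hence it equals $\mathfrak{sl}_n$. So $\lambda$ is
natural of degree $n$. In the same way $\mu$ is natural of some degree
$n'$, and $1-1/n=(\lambda,\lambda)=(\mu,\mu)=1-1/n'$.

(ii) \emph{The sign.} By (i) there is $i$ with
$\langle\theta_s,\alpha_i\rangle=-1$ and
$\langle\alpha_i,\alpha_i\rangle=2$. Then
$\widetilde\chi(\theta_s,\alpha_i)=q^{-2}$, while
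$p=\chi(\theta_s,\theta_s)=\sigma z_s(\lambda-\mu)$ is a root of 1. By
Theorem \ref{roots} (c), $m=m_{\theta_s\alpha_i}$ satisfies $(m+1)_p=0$;
in particular $m\ge1$. The root $\alpha_i+m\theta_s$ is isotropic by
Lemma \ref{isotropic}, that is, $2-2m=0$. Hence $m=1$ and $p=-1$. This
proves (a).

(iii) \emph{Pairs of summands.} Let $t\ne s$. A vector whose
$\theta$-part is a non-zero multiple of $\theta_s-\theta_t$ is not a
root. So Lemma \ref{plane} applies to any $\theta_s(a,b)$ and
$\theta_t(a',b')$, and gives $(a,a')=(b,b')$. The weights
$a\in\Pi(\lambda)$ add up to $0$, so both sides vanish. This proves (b).

It follows that $\widetilde\chi(\theta_s,\theta_t)$ is the left-hand side
of (c). Suppose that it is not $1$. Then $\beta=\theta_s+k\theta_t$ is a
root, where $k=m_{\theta_t\theta_s}\ge1$. By (ii),
$\gamma=\theta_s+\alpha_i$ is a root too. Lemma \ref{plane} applies to
$\beta$ and $\gamma$ for the same reason as before, but
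$\langle\beta,\gamma\rangle=-1$. This contradiction proves (c).

\medbreak
Conversely, assume (a), (b) and (c). By (b) and (c), $c^2=\id$ on
$M_s\otimes M_t$ for $s\ne t$. Hence $\toba_\sigma(V)$ is the braided
tensor product of the $\toba_\sigma(M_s)$, by \cite{G2}. So we may assume
that $r=1$. The case $\lambda_1=0$ is clear. Otherwise, put $n=n_1$.

The connected component of $\theta_1$ in the Dynkin diagram of $D$ is a
chain. It has $n-1$ vertices labelled $q^2$, then $\theta_1$ labelled
$-1$, then $n-1$ vertices labelled $q^{-2}$. Its edges are labelled
$q^{-2}$ before $\theta_1$ and $q^2$ after it. This is the diagram of
super type $A$ attached to $\mathfrak{sl}(n|n)$, whose positive roots are
the sums of consecutive simple roots \cite{AA1}. The other components are
of finite Cartan type. So there are $n^2$ roots of positive degree, all of
degree $1$ and with $\chi(\beta,\beta)=-1$. By \eqref{hilbert},
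$\dim\toba^k(\Vc)=\binom{n^2}{k}$.

It remains to see that $\toba(\Vc)$ is quadratic; for transcendental $q$,
compare \cite{Sch}. Let $L=L(\lambda_1)$ and $L'=L(\mu_1)^*$. The
operators $\tau=q^{1/n}c^+$ on $L\otimes L$ and $\tau'=-q^{-1/n}c^-$ on
$L'\otimes L'$ satisfy the Hecke relation $(x-q)(x+q^{-1})=0$. On the
symmetric squares they act by $q$ and by $-q^{-1}$, respectively. The
braiding of $\Vc$ is $\tau\otimes\tau'$, and
$$\ker(\id+\tau\otimes\tau')=
\operatorname{im}(\tau\otimes\id-\id\otimes\tau').$$
So the quadratic algebra with these relations is, in degree $k$, the
tensor product of $L^{\otimes k}$ and $L'^{\otimes k}$ over the Hecke
algebra of $\mathbb S_k$. Let $\mathsf S_\kappa$ be the Schur functor of
a partition $\kappa$, and $\kappa'$ the conjugate partition. By quantum
Schur-Weyl duality \cite{Ji} and the dual Cauchy formula, this tensor
product has dimension
$$\sum_{\kappa\vdash k}\dim\mathsf S_\kappa(\ku^n)\,
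\dim\mathsf S_{\kappa'}(\ku^n)=\binom{n^2}{k}.$$
Hence the quadratic algebra equals $\toba(\Vc)$.
\end{proof}

\subsection{Case $G$ simple}\label{simplecase}
Let $\sigma=1$. By (b), at most one summand of $V$ has dimension greater
than one. By (a), such a summand $M(\lambda,\mu,z)$ requires
$G=SL_n/\Theta$, with $\Theta$ central, and
$\{\lambda,\mu\}=\{\varpi_1,\varpi_{n-1}\}$. The class of $\lambda-\mu$
in $P/Q\simeq\Z/n$ is $\pm2$. It lies in $X/Q$ exactly when
$|\Theta|\le2$. Some character takes the value $-1$ on it exactly when
its order is even, that is, when $4$ divides $n$. So there are four such
modules for $SL_{4m}$, two for $SL_{4m}/\{\pm1\}$, and none for the other
simple groups. See Table \ref{tabla}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|p{4.2cm}|p{3.8cm}|p{3cm}|}
\hline {\bf Module} $M(\lambda,\mu,z)$ & {\bf Group} &
{\bf Nichols algebra}
\\ \hline $\lambda=\mu=0$ & any & $\ku[x]$
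\\ \hline $\{\lambda,\mu\}=\{\varpi_1,\varpi_{n-1}\}$,\newline
$z(\lambda-\mu)=-1$ & $SL_n$ or $SL_n/\{\pm1\}$,\newline $n=4m$ &
$\dim=2^{n^2}$
\\ \hline all others & any & $\GK=\infty$
\\ \hline
\end{tabular}
\end{center}
\caption{The finite-dimensional simple objects of $\yd{A}$, $G$ simple.}
\label{tabla}
\end{table}

\subsection{Case of differential calculi}
The right invariant forms of a bicovariant first order differential
calculus over $A$ \cite{W} make up an object $V$ of $\yd{A}$. As a
comodule, $V$ is a quotient of $\ker\varepsilon$ with the adjoint
coaction, so its weights lie in $Q$. The algebra of right invariant
elements in Woronowicz's exterior algebra is $\toba_{-1}(V)$.

\begin{cor}\label{calculi}
Let $V$ be as above, with $\dim V<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $\GK\toba_{-1}(V)<\infty$.
\item[(ii)] $\dim\toba^k_{-1}(V)=\binom{\dim V}{k}$ for all $k$.
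\item[(iii)] $V$ is the direct sum of an object with trivial coaction and
of modules $M(\lambda_s,\lambda_s,z_s)$, where the $\lambda_s$ are natural
weights of pairwise different simple ideals of $\g$.
\end{itemize}
In particular, if $\g$ has no simple ideal of type $A$ and the coaction
of $V$ is not trivial, then there is no form of top degree.
\end{cor}

\pf We have $\lambda_s-\mu_s\in Q$ for every summand of $V$. So all
conditions on the $z_s$ in Theorem \ref{main} hold for $\sigma=-1$.
Finally, two natural weights that are congruent modulo $Q$ are equal.
\epf

\section{On Hopf algebras with coradical $\Oc_q(G)$}\label{hopf}

Let $\Ec$ be the set of isomorphism classes of the modules that satisfy
(a), (b) and (c) of Theorem \ref{main} with $\sigma=1$ and have no
one-dimensional summand. It is a finite set containing $0$, and it
consists of the $M\in\yd{A}$ with $\dim\toba(M)<\infty$.

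\begin{theorem}\label{cofrobenius}
The co-Frobenius Hopf algebras with coradical $A$ are, up to isomorphism,
the bosonizations $\toba(M)\#A$ with $M\in\Ec$.
\end{theorem}

\begin{theorem}\label{finitegk}
Assume that $\g$ has at most one simple ideal of type $A_1$. Let $H$ be a
Hopf algebra with coradical $A$ and $\GK H<\infty$. Then there is
$M\in\Ec$ such that the following hold.
\begin{itemize}
\item[(a)] $\gr H\simeq(R_\tr\otimes\toba(M))\#A$. Here $R_\tr$ is a
connected graded Hopf algebra in $\yd{A}$ with trivial coaction, it is a
polynomial ring in finitely many variables, and $c^2=\id$ on
$R_\tr\otimes M$.
\item[(b)] $H$ is affine and Noetherian.
\item[(c)] $H$ contains $\toba(M)\#A$ as a Hopf subalgebra. In
particular, $M=0$ if $H$ is a domain.
\item[(d)] Let $C$ be the largest connected Hopf subalgebra of $H$. If
$M=0$, then the multiplication $C\otimes A\to H$ is an isomorphism of
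coalgebras.
\end{itemize}
\end{theorem}

Together with subsection \ref{simplecase}, these Theorems give the
analogue of \cite[Theorem 2.6]{AF}.

\begin{cor}
Let $G$ be simple and not isomorphic to any $SL_{4m}$ or
$SL_{4m}/\{\pm1\}$, and let $H$ have coradical $\Oc_q(G)$. If $H$ is
co-Frobenius, then $H=\Oc_q(G)$. If $\GK H<\infty$, then
$H\simeq C\otimes\Oc_q(G)$ as in Theorem \ref{finitegk} (d). \qed
\end{cor}

\begin{obs}
The situation for $q=1$ is quite different. For every finite-dimensional
rational $G$-module $W$, the Hopf algebra $\Oc(W\rtimes G)$ is a domain
of finite $\GK$ with coradical $\Oc(G)$, and its diagram has
$R^1\simeq W^*$. For the Hopf domains in Theorem \ref{finitegk}, the
comodule $R^1$ is always trivial.
\end{obs}

\begin{obs}
Theorem \ref{finitegk} does not list the liftings when $R_\tr\ne\ku$.
Since any connected Hopf algebra of finite $\GK$ occurs as $C$, such a
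list would include the classification of these.
\end{obs}

The proofs rest on three Lemmata.

\begin{lema}\label{square}
Let $M\in\Ec$ and let $N$ be a simple summand of $M\otimes M$. Then
$\dim\toba(N)=\infty$. If $\g$ has at most one simple ideal of type
$A_1$, then $\GK\toba(N)=\infty$.
\end{lema}

\pf Write $M=\oplus_sM_s$ and $N=M(\lambda,\mu,z)$, and use
\eqref{tensor}. If $N\subset M_s\otimes M_t$ with $s\ne t$, then
$\lambda=\lambda_s+\lambda_t$ is neither zero nor natural. If
$N\subset M_s\otimes M_s$, then
$z(\lambda-\mu)=z_s(\lambda_s-\mu_s)^4=1$. By Theorem \ref{main},
$\GK\toba(N)=\infty$ unless we are in the second case and
$\lambda=\mu=0$. Then $\toba(N)=\ku[x]$, and $L(\lambda_s)$ is self-dual,
so $n_s=2$. Since $z_s(\lambda_s-\mu_s)=-1$, we have $\lambda_s\ne\mu_s$.
Hence $\g$ has two simple ideals of type $A_1$. \epf

The next Lemma uses the skew derivations familiar from the freeness
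theorems for Nichols algebras, see \cite{G2}.

\begin{lema}\label{locfinite}
Let $H$ have coradical $A$ and diagram $R$. If $\GK H<\infty$, then $R$ is
a sum of finite-dimensional objects of $\yd{A}$.
\end{lema}

\pf Let $V=R^1$. The iterated comultiplication embeds $R^n$ in
$V^{\otimes n}$, so it is enough to consider $V$. Let $W_0\subset V$ be a
finite-dimensional subcomodule. Let $F\subset A$ be a finite-dimensional
subcoalgebra that contains $1$ and generates $A$. The spaces
$W_n=F^n\cdot W_0$ are finite-dimensional subcomodules. If $W_n=W_{n-1}$
for some $n$, then $W_n$ is a subobject containing $W_0$, as required.

Otherwise, choose $u_n\in W_n-W_{n-1}$ for every $n\ge1$. The subalgebra
$B$ generated by $W_{n-1}$ is a graded subcomodule, and
$\Delta(B)\subset R\otimes B$. Let $f\in R^*$ vanish on $W_{n-1}$ and on
all $R^k$ with $k\ne1$, and let $f(u_n)=1$. Then
$\partial=(\id\otimes f)\Delta$ satisfies $\partial(x)=0$ and
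$\partial(xu_n)=x$ for all $x\in B$. By induction on $n$, the $2^n$
products $u_{i_1}\cdots u_{i_k}$, $1\le i_1<\dots<i_k\le n$, are linearly
independent. In $R\#A$ we have $u_i\in F^iW_0\Ss(F)^i$, so these products
lie in $(F+\Ss(F)+W_0)^{n^2+2n}$. This contradicts $\GK\gr H<\infty$.
\epf

\begin{lema}\label{lifting}
Let $H$ have coradical $A$ and diagram $R$. Let $M\in\Ec$ be a subobject
of $V=R^1$ such that no simple summand of $M\otimes M$ embeds in $V$.
Then there is an injective Hopf algebra map $\phi:\toba(M)\#A\to H$ such
that $\gr\phi$ is the inclusion into $R\#A$.
\end{lema}

\pf With the left regular coaction and the adjoint action, $H/\ku1$ is a
Yetter-Drinfeld module over $H$, and $A$ and $A/\ku1$ are Yetter-Drinfeld
modules over $A$.

We first show that $A/\ku1$ has no non-zero finite-dimensional subobject.
By Proposition \ref{simples}, it is enough to see that any
finite-dimensional simple subobject $N$ of $A$ equals $\ku1$. The counit
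is $A$-linear and does not vanish on $N$. So $N^*$ has an eigenvector of
character $1$, and $N^*\simeq M(0,0,1)$ by Proposition \ref{simples}.
Thus $N$ is a trivial comodule, and $N=\ku1$.

Let $E\in\yd{A}$ be the set of elements of $H/\ku1$ whose coaction lies in
$A\otimes(H/\ku1)$. It consists of the classes of the $x\in H$ with
$\Delta(x)-x\otimes1\in A\otimes H$. These $x$ are the elements of the
term $H_1$ of the coradical filtration whose image in $H_1/A=V\#A$ lies
in $V$. So we have an exact sequence in $\yd{A}$
$$0\to A/\ku1\to E\to V\to0.$$

For $\nu\in X/Q$ and $W\in\yd{A}$, let $W[\nu]$ be the sum of the weight
spaces with weights in $\nu$. It is a subobject, because $e_Y$ preserves
weights and the weights of a simple comodule $Y$ are congruent modulo $Q$.
Let $M_s=M(\lambda_s,\mu_s,z_s)$ be a summand of $M$ and let $\nu$ be the
class of $\lambda_s-\mu_s$. Since $z_s(\nu)=-1$, we have $\nu\ne0$ and
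$z_s\ne1$. Hence the preimage $E_s$ of $M_s$ in $E[\nu]$ is an extension
$$0\to A[\nu]\to E_s\to M_s\to0.$$
By \eqref{torsion}, \eqref{factors} and Lemma \ref{ext},
$\Ext^1_A(M_s,\ku_1)=0$. So the counit of $A[\nu]$ extends to an
$A$-linear map $f:E_s\to\ku_1$. Then $x\mapsto x_{(-1)}f(x_{(0)})$ is a
retraction $E_s\to A[\nu]$ in $\yd{A}$, and the extension splits.

Taking representatives in $\ker\varepsilon$, we obtain a linear map
$j:M\to H_1$ that lifts the inclusion of $M$ and satisfies, for $m\in M$
and $h\in A$,
$$\Delta j(m)=j(m)\otimes1+m_{(-1)}\otimes j(m_{(0)}),\qquad
j(h\cdot m)=h_{(1)}j(m)\Ss(h_{(2)}).$$
It extends to a Hopf algebra map $\phi:T(M)\#A\to H$. The elements of
$J=\ker(\id+c)\subset M\otimes M$ are primitive in $T(M)$, so $\phi$
induces a morphism $J\to E$. Its composition with $E\to V$ is zero by
hypothesis. So its image lies in $A/\ku1$, and is therefore zero. Thus
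$\phi(J)\subset\ku1\cap\ker\varepsilon=0$.

Since $\toba(M)$ is quadratic, $\phi$ factors through $\toba(M)\#A$. The
map $\gr\phi$ is the inclusion on the generators $M$ and $A$, hence
everywhere. In particular $\phi$ is injective. \epf

\begin{proof}[Proof of Theorem \ref{cofrobenius}]
The Hopf algebras in the statement are co-Frobenius by \cite{AD}.
Conversely, let $H$ be co-Frobenius with diagram $R$. Then
$\dim R<\infty$, so $M=R^1$ lies in $\Ec$. The dual $B=R^*$ is a graded
Hopf algebra in $\yd{A}$ generated by $M^*\in\Ec$. The image in $B$ of
$\ker(\id+c)\subset M^*\otimes M^*$ consists of primitive elements, so it
is zero by Lemmata \ref{primitive} and \ref{square}. Since $\toba(M^*)$
is quadratic, $B=\toba(M^*)$, and hence $R=\toba(M)$. By Lemma
\ref{square}, Lemma \ref{lifting} applies. As $\gr\phi$ is bijective,
$H\simeq\toba(M)\#A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finitegk}]
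Let $R$ be the diagram of $H$ and $V=R^1$. By Lemma \ref{locfinite} and
Proposition \ref{simples}, $V$ is a direct sum of modules
$M(\lambda,\mu,z)$. Theorem \ref{main} applies to each finite partial
sum. Hence $V=V_\tr\oplus M$, where $V_\tr$ has trivial coaction,
$M\in\Ec$, and $c^2=\id$ on $V_\tr\otimes M$.

(a) We pass to graded duals, as in \cite{AS,ASa}. By Lemma
\ref{locfinite} and induction on the degree, every finite subset of $R$
lies in a finite-dimensional graded subcoalgebra which is also a
subobject. So $R$ is the directed union of its finitely generated graded
Hopf subalgebras $R'$ containing $M$. The graded dual $B$ of such an $R'$
is generated by $B^1=N_\tr\oplus N$, where $N=M^*\in\Ec$ and $N_\tr$ has
trivial coaction. It has the same Hilbert series as $R'$, so
$\GK B<\infty$.

Let $N'$ be a simple summand of $N\otimes B^1$. We claim that
$\GK\toba(N\oplus N')=\infty$. For $N'\subset N\otimes N$, this follows
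from Lemma \ref{square}. For $N'\subset N\otimes N_\tr$, the module $N'$
has the same pair $(\lambda,\mu)$ as a summand of $N$, so (b) of Theorem
\ref{main} fails.

By the claim and Lemma \ref{primitive}, the kernel of $\id+c$ on
$N\otimes B^1+B^1\otimes N$ maps to zero in $B$. Thus $N$ generates a copy
of $\toba(N)$, which commutes in the braided sense with the subalgebra
$B_\tr$ generated by $N_\tr$. The multiplication
$B_\tr\otimes\toba(N)\to B$ is then a surjective map of Hopf algebras in
$\yd{A}$. The space of primitive elements of the source is the sum of $N$
and of that of $B_\tr$. These two objects have no common simple summand,
and each maps injectively. So the multiplication is bijective.

Dualizing, $R'=R'_\tr\otimes\toba(M)$. In degree $n$, $R'_\tr$ consists
of the elements of $R'$ whose image in $V^{\otimes n}$ lies in
$V_\tr^{\otimes n}$. This description is compatible with the directed
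union, so $R=R_\tr\otimes\toba(M)$. The braiding of $R_\tr$ is the flip,
so $R_\tr$ is a Hopf subalgebra of the shuffle algebra of $V_\tr$ and is
commutative. By the Hopf-Leray theorem it is a polynomial ring. It has
finitely many variables because $\GK R<\infty$.

(b) We may choose the variables $x_1,\dots,x_d$ of $R_\tr$ so that
$\ku x_j\simeq M(0,0,z_j)$, $z_j\in Z$. They are central in $R$, and the
elements $y_j=x_j^{|Z|}$ commute with $A$. Hence $\gr H$ is a finitely
generated module, on both sides, over the polynomial ring
$A[y_1,\dots,y_d]$. So $\gr H$ is affine and Noetherian, and then so is
$H$.

(c) By Lemma \ref{square}, no simple summand of $M\otimes M$ embeds in
$V$. So Lemma \ref{lifting} applies. If $M\ne0$, then $\toba(M)$ has
non-zero nilpotent elements.

(d) If $M=0$, then $\gr H$ is the tensor product of the coalgebras
$R_\tr$ and $A$. In particular, the bicomodule $H_1/A$ is a direct sum of
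copies of $A$. So there are no non-trivial extensions between
non-isomorphic simple $H$-comodules, and $H$ is the direct sum of its
irreducible components \cite{Mo}. The component of $1$ is $C$, and
therefore $\gr C=R_\tr$. The multiplication $C\otimes A\to H$ is a filtered
map of coalgebras whose associated graded map is bijective.
\end{proof}

\section{On Nichols algebras over other cosemisimple Hopf algebras}
\label{other}

As in \cite[Section 4]{AF}, the results can be transferred to other
coradicals. Let $A'$ be a Hopf algebra whose category of comodules is
tensor equivalent to that of $A=\Oc_q(G)$. Passing to the centers, we get
a braided equivalence $\yd{A}\simeq\yd{A'}$. It preserves finite
dimensionality, and it preserves Nichols algebras because their components
are the images of the quantum symmetrizers. So the finite-dimensional
Nichols algebras over $A'$ are also parametrized by $\Ec$.

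This applies to all cocycle deformations of $\Oc_q(G)$. It also applies
to the free orthogonal Hopf algebra $A_o(n)$, with $G=SL_2$ and
$q+q^{-1}=-n$ \cite{Bi}, and to the quantum permutation algebra $A_s(n)$,
with $G=PGL_2$ and $q+q^{-1}=\sqrt n$ \cite{Mr}. Here $q$ is not a root
of 1 for $n\ge3$ and $n\ge5$, respectively. When $\Ec=\{0\}$, a
finite-dimensional diagram $R$ over $A'$ has $R^1=0$, so $R=\ku$.

\begin{theorem}
Let $A'$ be $A_o(n)$ with $n\ge3$, or $A_s(n)$ with $n\ge5$, or a cocycle
deformation of $\Oc_q(G)$ with $G$ simple and not isomorphic to any
$SL_{4m}$ or $SL_{4m}/\{\pm1\}$. Then $A'$ is the only co-Frobenius Hopf
algebra with coradical $A'$. \qed
\end{theorem}

\end{document}
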